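\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\DOS}{\mathrm{DOS}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Exceptional parameters of random matrix products]{Capacity and Hausdorff measure of the exceptional set in the parametric Furstenberg Theorem}
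\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random products of $SL(2,\R)$ matrices depending on a parameter, under the assumptions of the parametric Furstenberg Theorem of Gorodetski and Kleptsyn. We prove that almost surely, for a dense $G_\delta$ set of parameters, the product returns to a fixed compact set infinitely often, and that this set has full logarithmic capacity in every interval. This confirms a conjecture of Kleptsyn and Quintino. We also prove a zero--infinity law for the Hausdorff measure of the exceptional set. It holds for all zero-dimensional gauges and needs no regularity of the distribution, so it covers the Anderson--Bernoulli model. For general gauges the law is true if the density of states is bounded, and false if it is singular. Monotonicity in the parameter can be replaced by analyticity and an ellipticity condition.
\end{abstract}

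\maketitle

\section{Introduction}

By Furstenberg's theorem \cite{F}, a product of independent identically distributed matrices from $SL(2,\R)$ almost surely grows at a positive exponential rate, unless the distribution is degenerate. If the matrices depend on a parameter, the theorem applies to each parameter separately, but the null set of bad sequences depends on the parameter. Gorodetski and Kleptsyn \cite{GK} showed that in the non-uniformly hyperbolic regime these null sets cannot be discarded all at once. A typical sequence has exceptional parameters, and they form a residual set of zero Hausdorff dimension.

In this paper we find the size of that set on the logarithmic scale, and we show that exponential growth fails there in the strongest way. Section~\ref{ss.ex} gives two examples and Section~\ref{ss.main} contains the main result. General gauges and the Anderson model are discussed in Section~\ref{ss.gauges}, non-monotone families in Section~\ref{ss.nonmon}, and the underlying statement on finite products in Section~\ref{ss.finite}.

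\subsection{Two examples}\label{ss.ex}

\

{\bf Example 1.} Let $v_1,v_2,\dots$ be bounded, non-constant i.i.d.\ random variables. The transfer matrices of the Anderson model with potential $(v_n)$ at the energy $a$ are the products of the matrices
$\left(\begin{smallmatrix} a-v_n&-1\\1&0\end{smallmatrix}\right)$.
{\it Do they almost surely grow at the Furstenberg rate for all energies outside a set of zero capacity? Do their norms at least tend to infinity for all energies?}

{\bf Example 2.} Fix $A,B\in SL(2,\R)$, let $R_a$ be the rotation by the angle $a$, and multiply the matrices $R_aA$ and $R_{-a}B$ in a random order. The two matrices turn in opposite directions, so the results of \cite{GK} do not apply.
{\it Is the set of exceptional parameters still residual and of zero dimension?}

\subsection{The size of the exceptional set}\label{ss.main}

Let $J\subset\R$ be a compact interval and $\mu$ a probability measure on $C^1(J,SL(2,\R))$. Elements of $\supp\mu$ are called \emph{letters}, and finite sequences of letters are called \emph{words}. The length of a word $w$ is $|w|$, and $T_w(a)$ is the product of its letters at the parameter $a$. For independent letters $A_1,A_2,\dots$ with law $\mu$ we write
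$$
T_n(a)=A_n(a)\cdots A_1(a),\qquad T_{[m,n]}(a)=A_n(a)\cdots A_{m+1}(a).
$$
The assumptions of \cite{GK}, stated for the support of $\mu$, are as follows.
\begin{itemize}
\item[(A1)] \textbf{(Furstenberg condition)} For each $a\in J$, the matrices $A(a)$, $A\in\supp\mu$, lie in no compact subgroup and preserve no finite union of lines.
\item[(A2)] \textbf{($C^1$-boundedness)} $\|A(a)\|,\|A'(a)\|\le M$ for all letters and all $a\in J$.
\item[(A3)] \textbf{(Non-uniform hyperbolicity)} There are no $a\in J$ and $\eta>1$ such that $\|T_w(a)\|>\eta^{|w|}$ for all words $w$.
\item[(A4)] \textbf{(Monotonicity)} There is $\delta>0$ such that $\frac{d}{da}\arg(A(a)v)\ge\delta$ for all letters, all $a\in J$ and all $v\ne0$.
\end{itemize}
Let $\lambda(a)>0$ be the Lyapunov exponent. Consider the random sets $S_b\subset S_0\subset S_e$ defined by
\begin{align*}
S_e&=\{a\in J:\ \liminf\tfrac1n\log\|T_n(a)\|<\lambda(a)\},\\
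S_0&=\{a\in J:\ \liminf\tfrac1n\log\|T_n(a)\|=0\},\\
S_b&=\{a\in J:\ \|T_n(a)\|<2M\text{ for infinitely many }n\}.
\end{align*}
The main theorem of \cite{GK} says that under (A1)--(A4), almost surely, the upper limit of $\frac1n\log\|T_n(a)\|$ equals $\lambda(a)$ for all $a\in J$, the set $S_0$ is a dense $G_\delta$, and $\dim_HS_e=0$.

A \emph{gauge} is a continuous non-decreasing function $h$ on $[0,\infty)$ that vanishes only at $0$. The corresponding Hausdorff measure is $\cH^h$. We call $h$ \emph{zero-dimensional} if $\log h(t)/\log t\to0$ as $t\to0$. The logarithmic capacity of $X\subset\R$ is
$$
\Capa X=\exp\Big(-\inf_\nu\iint\log\frac1{|x-y|}\,d\nu(x)\,d\nu(y)\Big),
$$
where $\nu$ ranges over probability measures with compact support in $X$. Intervals are always assumed to be non-degenerate.

\begin{theorem}[Size of the exceptional set]\label{t.main}
Under (A1)--(A4), the following holds almost surely, simultaneously for all intervals $I\subset J$ and all gauges $h$.
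\begin{itemize}
\item \textbf{(Bounded returns)} $S_b$ is a dense $G_\delta$-subset of $J$.
\item \textbf{(Full capacity)} $\Capa(S_b\cap I)=\Capa I$.
\item \textbf{(Hausdorff measure)} If $\int_0^1\frac{h(t)}t\,dt<\infty$, then $\cH^h(S_e)=0$. If $\int_0^1\frac{h(t)}t\,dt=\infty$ and $h$ is zero-dimensional, then $\cH^h(S_b\cap I)=\infty$.
\end{itemize}
\end{theorem}

The theorem decides every gauge for which $\log h(t)/\log t$ has a limit, since a positive limit makes the integral converge.

\begin{remark}
Kleptsyn and Quintino \cite{KQ} asked about the capacity of $S_e$ and $S_0$. They expected it to be full, and this was proved for model sets in \cite{KQ,Q}. Positivity of the capacity is recorded as their conjecture in \cite{GS,So}, where the Anderson model is considered. Theorem~\ref{t.main} settles the question.
\end{remark}

\begin{remark}
For Schr\"odinger cocycles, Goldsheid and Sodin \cite{GS} proved the convergence half of the last statement. They also showed that for bounded ergodic potentials and any non-negative square-summable $(p_n)$, one has $\liminf p_n\|T_n\|=0$ on a residual subset of the spectrum. In the i.i.d.\ case, Theorem~\ref{t.main} replaces this bound, which is roughly $\sqrt n$, by a constant.
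\end{remark}

\begin{remark}\label{r.sodin}
The closest earlier result on the divergence half is due to Sodin \cite{So}. He considers the Anderson model whose potential has a bounded density on an interval, bounded away from zero on proper subintervals. For every $\tau>0$ he shows that $\{\liminf\frac1n\log\|T_n\|\le\tau\lambda\}$ has infinite $\cH^h$-measure, provided that $h(t)/t$ is non-increasing and not integrable. The case $\tau=0$ is left open there. His proof uses localization, the Wegner and Minami estimates, and the mass transference principle. The proof of Theorem~\ref{t.main} uses none of these.
\end{remark}

\subsection{General gauges and the Anderson model}\label{ss.gauges}

In view of Remark~\ref{r.sodin}, one would like to drop the word ``zero-dimensional'' and ask only that $h(t)/t$ be non-increasing. Whether this is possible depends on the density of states.

We identify the circle of directions with $\R/\pi\Z$. Lift the projective action of each letter to $\R$, continuously in $a$ and with uniformly bounded displacement. For each $a$, the $n$-th image of any point, divided by $\pi n$, converges almost surely to the \emph{rotation number} $\rho(a)$. Under (A4) the function $\rho$ is continuous and non-decreasing, and $\DOS=d\rho$ is the \emph{density of states measure}; see \cite[Section 1.4]{GK}.

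\begin{theorem}\label{t.gauges}
Assume (A1)--(A4) and let $I\subset J$ be an interval. Consider the class of gauges $h$ such that $h(t)/t$ is non-increasing and $\int_0^1\frac{h(t)}t\,dt=\infty$.
\begin{itemize}
\item \textbf{(Bounded density)} If $\rho$ is Lipschitz on $I$, then almost surely $\cH^h(S_b\cap I)=\infty$ for all $h$ in this class.
\item \textbf{(Singular density)} If $\DOS|_I$ is singular with respect to Lebesgue measure, then there is a non-random $h$ in this class such that $\cH^h(S_e\cap I)=0$ almost surely.
\end{itemize}
\end{theorem}

We do not know the exact condition on $\DOS$ that separates these two cases.

In Example~1, group the matrices in pairs and reverse the sign of the parameter. Then (A1)--(A4) hold on every interval in the almost sure spectrum, and $\rho$ is an affine function of the integrated density of states \cite[Sections 1.2 and 1.4]{GK}. The latter is Lipschitz if the potential has a bounded density \cite{We}. It is singular for the Bernoulli potential at large coupling \cite{CKM,MM}. Hence both questions of Example~1 have negative answers:

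\begin{coro}
For every Anderson model with a bounded non-constant i.i.d.\ potential, Theorem~\ref{t.main} holds on every interval in the spectrum. If the potential has a bounded density, the divergence statement holds for all gauges with $h(t)/t$ non-increasing. For the Anderson--Bernoulli model at large coupling this extension is false.
\end{coro}

In particular, Sodin's theorem holds with $\tau=0$ and without a lower bound on the density.

\subsection{Non-monotone families}\label{ss.nonmon}

An interior point $a$ of $J$ is \emph{active} if for some word $w$
$$
|\tr T_w(a)|<2\qquad\text{and}\qquad\tfrac d{da}\tr T_w(a)\ne0.
$$
The active parameters form a non-random open set $E$. We also use the following alternative to (A4).
\begin{itemize}
\item[(A5)] \textbf{(Analyticity)} All letters extend holomorphically, with a common bound, to a common complex neighborhood of $J$.
\end{itemize}

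\begin{theorem}\label{t.general}
Assume (A1) and (A2). Almost surely the following holds.
\begin{itemize}
\item \textbf{(Lower bounds)} For every interval $I\subset J$ that meets $E$, we have $\Capa(S_b\cap I)\ge\Capa(E\cap I)$. Moreover, $\cH^h(S_b\cap I)=\infty$ for every zero-dimensional gauge with $\int_0^1\frac{h(t)}t\,dt=\infty$.
\item \textbf{(Upper bounds)} If (A4) or (A5) holds, then $\cH^h(S_e)=0$ for every gauge with $\int_0^1\frac{h(t)}t\,dt<\infty$, and $\limsup\frac1n\log\|T_n(a)\|=\lambda(a)$ for all $a\in J$.
\end{itemize}
\end{theorem}

In Example~2, all conclusions of Theorem~\ref{t.main} therefore hold on any interval where (A1) is satisfied and $R_aA$ is elliptic.

\subsection{Returns of finite products}\label{ss.finite}

The lower bounds come from a description of the open sets
$$
V_N=\{a:\ \|T_n(a)\|<2M\text{ for some }n\ge N\},\qquad S_b=\bigcap_NV_N.
$$

\begin{defi}\label{d.ab}
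Let $K\ge2$, let $l_j$ decrease to $0$, and let $O,V\subset J$ be open. We say that $V$ is \emph{$(K,l_j)$-abundant in $O$} if the following holds for every interval $U\subset O$ with rational endpoints and $|U|\le1/K$. For all sufficiently large $j$, the set $U\cap V$ contains a family $\mathcal F_j$ of at least $|U|^K2^j$ closed intervals of length $l_j$, and every interval of length $t\le1$ contains at most $1+K2^jt^{1/K}$ of their centers.
\end{defi}

\begin{theorem}\label{t.finite}
Assume (A1) and (A2). There is an open set $E_0\subset E$, with $E\setminus E_0$ at most countable, that has the following property. For every open $O$ with $\overline O\subset E_0$ there is $K$ such that, almost surely, all the sets $V_N$ are $(K,\exp(-K2^j))$-abundant in $O$.
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{s.upper} contains the basic estimates and the upper bounds. In Section~\ref{s.deduce} we deduce the lower bounds and Theorem~\ref{t.main} from Theorem~\ref{t.finite}, which is proved in Section~\ref{s.res}. Theorem~\ref{t.gauges} is proved in Section~\ref{s.gauges}. Appendix~\ref{s.app} gives a quantitative version of Johnson's Theorem, which shows that under (A3) and (A4) the set $E$ has full capacity. The letter $C$ denotes constants that may change from line to line.

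\section{Upper bounds}\label{s.upper}

\subsection{Large deviations}

We use the following known facts, valid under (A1) and (A2). The function $\lambda$ is positive and continuous. For every $\tau>0$ there are $C,\zeta>0$ such that
\begin{equation}\label{e.ldt}
\Prob\big(\,|\log|T_n(a)v|-n\lambda(a)|>\tau n\big)\le Ce^{-\zeta n}
\end{equation}
for all $n$, all $a\in J$ and all unit vectors $v$; see \cite[Theorem 4]{T} and \cite[Section 4.3]{GK}. Applying \eqref{e.ldt} to two basis vectors gives the same estimate for $\|T_n(a)\|$. Finally, almost surely $\limsup\frac1n\log\|T_n(a)\|\le\lambda(a)$ for all $a\in J$ \cite[Section 2]{GK}. The inverse letters also satisfy (A1) and (A2), with the same $M$ and $\lambda$.

Given a sequence of letters (or of inverse letters) and a unit vector $e$, put
$$
e_t(a)=T_t(a)e,\qquad p_t=|e_t|,\qquad\varphi_t=\arg e_t,
$$
where the argument is chosen continuous in $a$.

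\begin{lemma}\label{l.ld}
For every $\tau>0$ there are $C,\zeta>0$ such that for all $a$, $e$ and $k$, with probability at least $1-Ce^{-\zeta k}$,
$$
|\log p_t(a)-\log p_s(a)-(t-s)\lambda(a)|\le\tau k\qquad\text{for all }0\le s\le t\le k.
$$
\end{lemma}

\begin{proof}
The inequality is automatic if $t-s\le\tau k/(2\log M)$. For each of the other pairs, of which there are at most $k^2$, condition on the first $s$ letters and apply \eqref{e.ldt}.
\end{proof}

\subsection{Distortion control}

Let $v^\perp$ be the rotation of $v$ by $\pi/2$, and put $q_t=\langle T_te^\perp,e_t\rangle/p_t^2$. In the orthonormal bases $(e,e^\perp)$ and $(e_t/p_t,e_t^\perp/p_t)$ we have
\begin{equation}\label{e.qr}
T_t=p_t\begin{pmatrix}1&q_t\\0&p_t^{-2}\end{pmatrix}.
\end{equation}
Thus $T_t(e^\perp-q_te)=e_t^\perp/p_t^2$. Apply the next letter to this identity and take the scalar product with $e_{t+1}$. This gives
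\begin{equation}\label{e.q}
q_{t+1}-q_t=p_{t+1}^{-2}\langle A_{t+1}u^\perp,A_{t+1}u\rangle,\qquad u=e_t/p_t.
\end{equation}
Next, $p_t^2\varphi_t'=\det(e_t,e_t')=\det(e_{t-1},e_{t-1}')+\det(e_t,A_t'e_{t-1})$. Also, both partial derivatives of $(a,\varphi)\mapsto\log|A(a)(\cos\varphi,\sin\varphi)|$ are bounded by $M^2$. Hence
\begin{equation}\label{e.der}
|\varphi_t'|\le M^2\sum_{s\le t}\frac{p_s^2}{p_t^2},\qquad|(\log p_t)'|\le M^2\sum_{s<t}(1+|\varphi_s'|).
\end{equation}

\begin{lemma}[Distortion control]\label{l.dist}
For $\beta>0$ there is $C=C(M,\beta)$ with the following property. Let $1\le R_0\le\dots\le R_k$, and suppose that
$$
p_t(a_1)\ge R_t^{-1}e^{\beta(t-s)}p_s(a_1)\qquad\text{for }0\le s\le t\le k.
$$
Then for all $a\in J$ with $|a-a_1|\le1/(CkR_k^2)$ and all $1\le t\le k$ we have $|\log p_t(a)-\log p_t(a_1)|\le1$ and
$$
|(\log p_t)'|\le CtR_t^2,\quad|q_t-q_{t-1}|\le CR_t^2e^{-2\beta t},\quad|q_t'-q_{t-1}'|\le CtR_t^4e^{-2\beta t}.
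$$
\end{lemma}

\begin{proof}
Consider the largest interval around $a_1$ on which $|\log p_t(a)-\log p_t(a_1)|\le1$ for all $t\le k$. There the hypothesis holds with $R_t$ multiplied by $\exp(2)$. So \eqref{e.der} gives $|\varphi_t'|\le CR_t^2$ and $|(\log p_t)'|\le CtR_t^2$. It follows that this interval contains all $a\in J$ at the stated distance from $a_1$. The bounds on $q_t$ follow from \eqref{e.q} and $p_t^{-2}\le CR_t^2e^{-2\beta t}$.
\end{proof}

\subsection{Parameter discretization}\label{ss.wild}

Here $e=(1,0)$. The scheme follows \cite{GK}, but with an exponentially fine grid.

\begin{lemma}\label{l.var}
Under (A4) or (A5), the total variation of $\varphi_m$ on $J$ is at most $Cm$.
\end{lemma}

\begin{proof}
Under (A4) the function $\varphi_m$ is increasing, and each letter adds at most $\pi+M^2|J|$ to its increment over $J$.

Under (A5), the variation equals $\int_0^\pi Z(\psi)\,d\psi$, where $Z(\psi)$ is the number of zeros in $J$ of $a\mapsto\det(e_m(a),(\cos\psi,\sin\psi))$. This function is holomorphic and bounded by $C^m$ in a fixed neighborhood of $J$. At a real point $a_i$ its modulus is at least $M^{-m}|\sin(\psi-\varphi_m(a_i))|$. Cover $J$ by finitely many small discs with real centers $a_i$. Jensen's formula gives $Z(\psi)\le Cm+C\sum_i\big|\log|\sin(\psi-\varphi_m(a_i))|\big|$, and we integrate in $\psi$.
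\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t.general}]
Fix $\eps>0$. Take $\zeta$ from Lemma~\ref{l.ld} for $\tau=\eps$, and set $\theta=\zeta/2$. For $n=2^j$, split $J$ into $\lceil e^{\theta n}\rceil$ equal \emph{cells}. Call a cell $X$ \emph{wild} if
$$
\sum_{m=1}^n\osc_X\varphi_m>\eps n.
$$
By Lemma~\ref{l.var} there are at most $Cn/\eps$ wild cells.

By the Borel--Cantelli lemma, almost surely for all large $j$ the conclusion of Lemma~\ref{l.ld} with $k=n$ holds at the endpoints of all cells. For $a,a'$ in one cell we have
$$
|\log p_m(a)-\log p_m(a')|\le M^2\sum_{s<m}\big(|a-a'|+|\varphi_s(a)-\varphi_s(a')|\big).
$$
Since $\lambda$ is uniformly continuous, for large $j$ we get
\begin{equation}\label{e.tame}
\log\|T_m(a)\|\ge m\lambda(a)-(M^2+2)\eps n\qquad\text{for all }m\le n
\end{equation}
on every cell that is not wild.

Let $\mathcal W_\eps$ be the set of points that lie in wild cells for infinitely many $j$. Using \eqref{e.tame} for $n/2<m\le n$, we obtain
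\begin{equation}\label{e.cover}
S_e\subset\bigcup_{\eps\in\mathbb Q,\ \eps>0}\mathcal W_\eps\qquad\text{almost surely.}
\end{equation}
If $\int_0^1h(t)\,dt/t<\infty$, then $\sum_j2^jh(|J|e^{-\theta2^j})<\infty$ by Cauchy condensation. So $\cH^h(\mathcal W_\eps)=0$, and $\cH^h(S_e)=0$.

For the upper limit, fix an integer $L>1$. The wild cells are determined by the first $n$ letters. At the left endpoint $a_X$ of each of them, apply Lemma~\ref{l.ld} to the letters $A_{n+1},\dots,A_{Ln}$, with $\tau=\min(\eps,\theta/(4L))$. There are $O(n)$ such cells, so almost surely its conclusion holds for all of them when $j$ is large. Lemma~\ref{l.dist}, with $\beta=\min\lambda$ and $R_t=e^{\theta n/4}$, then applies on the whole cell $X$. It gives
$$
\log\|T_{Ln}(a)\|\ge(L-1)n(\lambda(a_X)-\eps)-1-n\log M\qquad\text{for }a\in X.
$$
For every large $j$, each $a\in J$ satisfies either this inequality or \eqref{e.tame}. Letting $\eps\to0$ and $L\to\infty$, we get $\limsup\frac1n\log\|T_n(a)\|\ge\lambda(a)$ for all $a$. The opposite inequality was quoted above.
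\end{proof}

\section{Proof of the main theorem via re-distribution}\label{s.deduce}

We use the re-distribution of charges over many levels at once, an idea from \cite{KQ,Q}. A \emph{kernel} is a continuous non-increasing function $\kappa\ge0$ on $(0,\infty)$ with $\kappa(0+)=\infty$. Its energy is $\cI(\nu)=\iint\kappa(|x-y|)\,d\nu(x)\,d\nu(y)$.

\begin{lemma}[Re-distribution]\label{l.redist}
Let $V$ be $(K,l_j)$-abundant in $O$, and put $\alpha=1/(4K^2)$. Suppose that $\kappa(t)=O(t^{-\alpha})$ as $t\to0$ and that $\sum_j2^j/\kappa(l_j^2)=\infty$. Let $\nu$ be a probability measure with bounded density and compact support in $O$, and let $\eta>0$. Then there is a probability measure $\nu'$ with bounded density and compact support in $O\cap V$ such that $\cI(\nu')\le\cI(\nu)+\eta$.
\end{lemma}

\begin{proof}
{\it Step 1: one interval.} Let $U$ be a small interval as in Definition~\ref{d.ab}. We construct a probability measure $\nu_U$ on $U\cap V$ with
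\begin{equation}\label{e.local}
\cI(\nu_U)\le C|U|^{-1/2},
\end{equation}
where $C$ does not depend on $U$. For large $j$ set
$$
\gamma_j=\frac1{\kappa(l_j^2)}-\frac1{\kappa(l_{j+1}^2)}\ge0,\qquad\text{so that}\quad\sum_{i\ge j}\gamma_i=\frac1{\kappa(l_j^2)},\quad\sum_j2^j\gamma_j=\infty.
$$
Put $d=|U|^K$, and keep exactly $\lceil d2^j\rceil$ intervals in each family $\mathcal F_j$. Let $\nu_X$ be the normalized Lebesgue measure on $X$. Define
\begin{equation}\label{e.nuU}
\nu_U=\frac1Z\sum_{j=j_1}^{j_2}\gamma_j\sum_{X\in\mathcal F_j}\nu_X,\qquad Z=\sum_{j=j_1}^{j_2}\gamma_j\lceil d2^j\rceil.
\end{equation}
Here $j_1$ is large, and $j_2$ is so large that $Z\ge2$.

Let $t_0=|U|^{2K^2}$; we may assume $l_{j_1}\le t_0$. Pairs of points at distance at least $t_0$ contribute at most $\kappa(t_0)\le C|U|^{-1/2}$ to the energy. Let $\cI_0(X,Y)$ be the mutual energy of $\nu_X$ and $\nu_Y$, counting only distances less than $t_0$.

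Fix $X\in\mathcal F_j$ and $i\ge j$, and write $l=l_j$. For every $y$,
$$
\int\kappa(|x-y|)\,d\nu_X(x)\le\kappa(l^2)+\frac Cl\int_0^{l^2}t^{-\alpha}\,dt\le2\kappa(l^2).
$$
Order the intervals $Y_1,Y_2,\dots$ of $\mathcal F_i$ by the distance $\delta_r$ between their centers and the center of $X$. Then $\cI_0(X,Y_1)\le2\kappa(l^2)$, and $\cI_0(X,Y_r)=0$ if $\delta_r\ge2t_0$. Let $r\ge2$ and $\delta_r<2t_0$. We have $\cI_0(X,Y_r)\le C\delta_r^{-2\alpha}$: use the bound $2\kappa(l^2)$ if $\delta_r\le2l$, and the bound $\kappa(\delta_r/2)$ otherwise. By abundance, $r-1\le K2^i(2\delta_r)^{1/K}$. Since $2\alpha K\le1/2$, this gives
$$
\sum_{r\ge2}\cI_0(X,Y_r)\le C\sum_{1\le s\le K2^i(4t_0)^{1/K}}(s/2^i)^{-1/2}\le C2^it_0^{1/(2K)}=Cd2^i.
$$
Therefore
$$
\sum_{i=j}^{j_2}\gamma_i\sum_{Y\in\mathcal F_i}\cI_0(X,Y)\le2\kappa(l_j^2)\sum_{i\ge j}\gamma_i+CZ=2+CZ.
$$
By symmetry, distances less than $t_0$ contribute at most $2(2+CZ)/Z\le C$ to $\cI(\nu_U)$. This proves \eqref{e.local}.

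{\it Step 2: gluing.} Let $F$ bound the density of $\nu$. For large $n$, let $Q_s=[s/n,(s+1)/n)$, let $U_s$ be the middle third of $Q_s$, and set
\begin{equation}\label{e.glue}
\nu'=\sum_{s:\ \nu(Q_s)>0}\nu(Q_s)\,\nu_{U_s}.
\end{equation}
By \eqref{e.local}, the diagonal terms of $\cI(\nu')$ add up to at most $CFn^{-1/2}$. For small $\tau>0$, the terms with $0<|s-s'|\le\tau n$ add up to at most
$$
\frac{2F}n\sum_{1\le r\le\tau n}\kappa\Big(\frac r{2n}\Big)\le CF\tau^{1-\alpha}.
$$
The remaining terms add up to at most $\cI(\nu)+o(1)$ as $n\to\infty$, because $\kappa$ is uniformly continuous on $[\tau/2,|J|]$. Choose $\tau$ small and then $n$ large.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t.general}]
Almost surely, the conclusion of Theorem~\ref{t.finite} holds for all finite unions $O$ of rational open intervals with $\overline O\subset E_0$. The rest of the argument is deterministic.

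Let $\kappa=1/h$, with $h$ as in the theorem, or let $\kappa(t)=\log^+(|J|/t)$. In both cases $\kappa$ satisfies the hypotheses of Lemma~\ref{l.redist} for every $K$ and $l_j=\exp(-K2^j)$. Let $\nu_0$ be a probability measure with bounded density and compact support in $E_0\cap\operatorname{int}I$, and let $\eta>0$. Choose $O_0\subset I$ as above with $O_0\supset\supp\nu_0$. Applying Lemma~\ref{l.redist} repeatedly, we obtain probability measures $\nu_N$ and open sets $O_N$ with
$$
\supp\nu_N\subset O_N,\qquad\overline{O_N}\subset O_{N-1}\cap V_N,\qquad\cI(\nu_N)\le\cI(\nu_{N-1})+2^{-N}\eta.
$$
A weak limit point $\nu_\infty$ has compact support in $S_b\cap I$. By lower semicontinuity of the energy, $\cI(\nu_\infty)\le\cI(\nu_0)+\eta<\infty$.

Let $\kappa=1/h$. For $\nu_\infty$-almost every $x$,
$$
\frac{\nu_\infty([x-r,x+r])}{h(r)}\le\int_{|x-y|\le r}\kappa(|x-y|)\,d\nu_\infty(y)\to0\qquad\text{as }r\to0.
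$$
By Egorov's theorem the convergence is uniform on a set of positive measure. The mass distribution principle gives $\cH^h(S_b\cap I)=\infty$.

Now let $\kappa$ be logarithmic. The capacity of $E\cap I$ is the supremum of the capacities of finite unions of closed intervals in $E\cap\operatorname{int}I$. The equilibrium measure of such a union is absolutely continuous, and $E\setminus E_0$ is countable. Restrict this measure to a compact subset of $E_0$ of almost full mass on which its density is bounded, and normalize. As $\kappa\ge0$, the energy grows by an arbitrarily small amount. Using the result as $\nu_0$, we get $\Capa(S_b\cap I)\ge\Capa(E\cap I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $U$ be an interval and $j$ large. Choose at least $|U|2^j/2$ points of $U$, spaced $2^{-j}$ apart and at distance at least $2^{-j}$ from its endpoints. Apply Proposition~\ref{p.johnson} at each of them, with $r=2^{-j}/4$. This shows that, for some $K$, the set $E$ is $(K,\exp(-Kj2^j))$-abundant in $\operatorname{int}J$. In particular, $E$ is dense.

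For the logarithmic kernel, the series in Lemma~\ref{l.redist} is now comparable to $\sum1/j=\infty$. Apply that lemma with $V=E$ and $O=\operatorname{int}I$ to normalized restrictions of the equilibrium measure of $I$ to compact subintervals of $\operatorname{int}I$. We obtain $\Capa(E\cap I)=\Capa I$. All statements now follow from Theorem~\ref{t.general}, since $S_b=\bigcap V_N$ is a $G_\delta$ set.
\end{proof}

\section{On resonances of random products}\label{s.res}

In this section we prove Theorem~\ref{t.finite}, assuming only (A1) and (A2).

\subsection{Outline of the proof}

Extend the random letters to a two-sided i.i.d.\ sequence $\omega=(A_n)_{n\in\Z}$, and let $\sigma$ be the shift. A resonance is a parameter at which the unstable direction of the past meets the stable direction of the future. For a small interval $U$ we construct an event $G$, of probability at least $|U|^C$, and a resonance $c(\omega)\in U$ defined on $G$. The first $O(\log(1/|U|))$ letters on each side are prescribed so as to place the resonance in $U$. The later letters only have to be typical, which is checked on doubling scales.

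If $\sigma^m\omega\in G$, then near $c(\sigma^m\omega)$ the letters after time $m$ cancel the letters before it, and the product becomes bounded. Resonances at distant times are almost independent. This separates them polynomially, and the ergodic theorem finishes the proof.

The cancellation mechanism is that of \cite[Section 4.5]{GK}. Lemma~\ref{l.steer} is close to the covering properties of elliptic cocycles used in \cite{DGR}. The induction on scales is in the spirit of \cite{Y}.

Fix a word $w$ and $a_0\in E$ such that $T_w(a_0)$ is elliptic, $\frac d{da}\tr T_w(a_0)\ne0$, and the rotation angle of $T_w(a_0)$ is an irrational multiple of $\pi$. We shall find an open interval $I_0$ with $a_0\in I_0\subset E$ in which abundance holds. We then let $E_0$ be the union of all these intervals. Countably many words suffice to define $E$, and for each of them only countably many of the parameters involved give a rational angle. So $E\setminus E_0$ is countable. By compactness of $\overline O$, it is enough to treat $I_0$.

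Constants in this section do not depend on $U$.

\subsection{Steering and transversal words}

For $\|A\|>1$, let $x^-(A)$ be the direction most contracted by $A$, and let $x^+(A)=x^-(A^{-1})$. The singular value decomposition gives
\begin{equation}\label{e.svd}
\sin\dist(v,x^-(A))\le\frac{|Av|}{\|A\|\,|v|}.
\end{equation}

\begin{lemma}\label{l.steer}
There are $n_0$ and $p_*>0$ such that, for all $a$ near $a_0$ and all unit vectors $v$, each of the events $|T_{n_0}(a)v|\le1/2$ and $|T_{n_0}(a)^{-1}v|\le1/2$ has probability at least $p_*$.
\end{lemma}

\begin{proof}
At $a_0$ we have $\|T_w^i\|\le C_0$ for all $i\in\Z$. As $\lambda(a_0)>0$, there is a word $u$ with $\|T_u\|\ge8C_0^2$. Take $i_0$ large. For every unit vector $v$ there is $0\le i\le i_0$ such that the direction of $T_w^iv$ is within $\|T_u\|^{-2}$ of $x^-(T_u)$. Then
$$
|T_w^{i_0-i}T_uT_w^iv|\le2C_0^2/\|T_u\|\le1/4.
$$
The same argument works for the inverses of these $i_0+1$ words, which all have length $n_0=i_0|w|+|u|$. The bound $1/2$ persists for nearby parameters and nearby letters, and every neighborhood of a letter has positive measure.
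\end{proof}

Set
$$
\beta=\min\Big(\frac{\log2}{n_0},\ \min_J\lambda\Big),\qquad\Lambda=\frac{4\log M}\beta\ge4,\qquad\eps=\frac\beta{20\Lambda^2}.
$$
We keep the notation $p_t,q_t$ of Section~\ref{s.upper}, and let $y_t=\arg e^\perp+\arctan q_t$. This is the direction of $e^\perp-q_te$.

Let $k$ be a multiple of $n_0$. We say that $k$ letters \emph{steer} a unit vector $z$ at the parameter $a$ if each of the $k/n_0$ consecutive blocks at least halves the length of the current image of $z$. By Lemma~\ref{l.steer}, for $a$ near $a_0$ this has probability at least $p_*^{k/n_0}$.

\begin{lemma}\label{l.seed}
There is $R\ge1$ such that, if $k$ letters steer $e^\perp$ at $a$, then at this parameter $p_t\ge R^{-1}e^{\beta(t-s)}p_s$ for $0\le s\le t\le k$, and $|q_k|\le Ce^{-2\beta k}$.
\end{lemma}

\begin{proof}
Let $z_t=T_te^\perp$. Then $|z_t|\le Ce^{-\beta(t-s)}|z_s|$ for $s\le t$. Apply \eqref{e.qr} and \eqref{e.q} with $e^\perp$ as the initial vector. We get $\pm e_t=\tilde q_tz_t+z_t^\perp/|z_t|^2$, where $|\tilde q_t|\le M^2\sum_{s\le t}|z_s|^{-2}\le C|z_t|^{-2}$. Hence $|z_t|^{-1}\le p_t\le C|z_t|^{-1}$, which gives the first claim. Also, $|q_k|\le|z_k|/p_k\le|z_k|^2$.
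\end{proof}

A sequence of letters with an initial vector $e$ is \emph{$k$-regular at $a_1$} if
$$
p_t(a_1)\ge(2R)^{-1}e^{\beta(t-s)-2\eps t}p_s(a_1)\qquad\text{for }0\le s\le t\le k.
$$
Apply Lemma~\ref{l.dist} with $R_t=2Re^{2\eps t}$. We obtain a constant $C_2$ such that, for large $k$, $k$-regularity at $a_1$ implies
\begin{equation}\label{e.reg}
|(\log p_t)'|\le e^{5\eps k},\quad p_t^{-2}\le C_2e^{-\beta t},\quad|q_t'|\le C_2,\quad|q_t-q_s|\le C_2e^{-\beta s}
\end{equation}
for $s\le t\le k$ and $|a-a_1|\le e^{-5\eps k}$. The last two bounds also hold for $y_t$.

For a word $W$, let $f_{W,a}$ be a lift of the projective action of $T_W(a)$, continuous in $a$.

\begin{lemma}\label{l.marker}
There are $C_1$, an integer $b$, a set $\mathcal M$ of words of length $b$ that has positive probability, and an open interval $I_0\ni a_0$, such that for all $W\in\mathcal M$, $a\in I_0$ and $x\in\R$,
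$$
\partial_xf_{W,a}(x)\le C_1,\qquad|\partial_af_{W,a}(x)|\ge\Theta:=1+4(C_1+1)C_2.
$$
\end{lemma}

\begin{proof}
Near $a_0$ the matrix $T_w(a)$ is conjugate to the rotation by an angle $\vartheta(a)$. The conjugacy and the angle are $C^1$ in $a$, and $\vartheta'(a_0)\ne0$. For the power $W=w^i$ at $a_0$, it follows that $\partial_xf\le C$ and $|\partial_af|\ge i/C-C$, with $C$ independent of $i$. Put $C_1=2C$ and choose $i$ so that $i/C-C>\Theta$. Let $\mathcal M$ be a small $C^1$-neighborhood of $w^i$, and take $I_0$ small.
\end{proof}

We take $I_0\subset E$ so small that Lemma~\ref{l.steer} holds on it.

\subsection{Construction of a resonance}

Let $U\subset I_0$ be a sufficiently small interval with center $a_U$. Let $k_0$ be the least multiple of $n_0$ with $e^{-\beta k_0/2}\le|U|$, and let $k_i=2^ik_0$. We split $\omega$ into three parts:
\begin{itemize}
\item the word $W=(A_1,\dots,A_b)$;
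\item the \emph{left sequence} $A_0^{-1},A_{-1}^{-1},\dots$, whose initial vector has $e^\perp=z^-:=(1,0)$;
\item the \emph{right sequence} $A_{b+1},A_{b+2},\dots$, whose initial vector has $e^\perp=z^+$, the unit vector along $T_W(a_U)z^-$.
\end{itemize}
Let $y_t^-$ and $y_t^+$ be the functions $y_t$ of these two sequences. Put
$$
D_{s,t}(a)=f_{W,a}(y_s^-(a))-y_t^+(a),
$$
with the lift chosen so that $D_{0,0}(a_U)=0$. Suppose that $W\in\mathcal M$ and that both sequences are $k$-regular at $a_1$. By \eqref{e.reg} and Lemma~\ref{l.marker}, for $a\in I_0$ with $|a-a_1|\le e^{-5\eps k}$ and for $s,t\le k$,
\begin{equation}\label{e.D}
|D_{s,t}'|\ge1,\qquad|D_{s,t}-D_{k,k}|\le Ce^{-\beta\min(s,t)}.
\end{equation}

\begin{prop}\label{p.res}
There are events $G_0\supset G_1\supset\cdots$ and random variables $c_i$ on $G_i$, where $G_i$ and $c_i$ depend only on the letters with indices in $(-k_i,b+k_i]$, with the following properties. Let $G=\bigcap G_i$.
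\begin{itemize}
\item[\textbf{I}] \textbf{(Probability)} $\Prob(G)\ge|U|^C$ and $\Prob(G_i\setminus G)\le Ce^{-\zeta k_i}$.
\item[\textbf{II}] \textbf{(Finite scales)} On $G_i$, the word $W$ is in $\mathcal M$, the point $c_i$ is in the middle half of $U$, both sequences are $k_i$-regular at $c_i$, and $D_{k_i,k_i}(c_i)=0$.
\item[\textbf{III}] \textbf{(Limit)} On $G$, the limit $c=\lim c_i$ exists and $|c-c_i|\le Ce^{-\beta k_i}$. Both sequences are $k$-regular at $c$ for all $k$, and $|D_{s,t}(c)|\le Ce^{-\beta\min(s,t)}$ for all $s,t$.
\end{itemize}
\end{prop}

\begin{proof}
We prove by induction that on $G_i$ both sequences satisfy, at the parameter $c_i$ and for $0\le s\le t\le k_i$,
\begin{equation}\label{e.ind}
\log\frac{p_t}{p_s}\ge\beta(t-s)-\eps\sum_{r:\ k_r<t}k_r-\log R-\sum_{r\le i}e^{-\beta k_r/8}.
\end{equation}
The first sum is at most $2t$. The second is at most $\log2$ when $U$ is small. So \eqref{e.ind} implies $k_i$-regularity.

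Let $G_0$ be the event that $W\in\mathcal M$ and that, at $a_U$, the first $k_0$ letters of the two sequences steer $z^-$ and $z^+$ respectively. Then
$$
\Prob(G_0)\ge\Prob(W\in\mathcal M)\,p_*^{2k_0/n_0}\ge|U|^C.
$$
By Lemma~\ref{l.seed}, both sequences are $k_0$-regular at $a_U$, and $|D_{k_0,k_0}(a_U)|\le Ce^{-\beta k_0}$. By \eqref{e.D}, the function $D_{k_0,k_0}$ has a unique zero $c_0$ within $Ce^{-\beta k_0}$ of $a_U$. By \eqref{e.reg}, moving from $a_U$ to $c_0$ changes $\log(p_t/p_s)$ by at most $Ce^{(5\eps-\beta)k_0}\le e^{-\beta k_0/8}$. This gives \eqref{e.ind} for $i=0$.

Let $G_{i+1}\subset G_i$ be the event that, at the parameter $c_i$, both sequences satisfy
\begin{equation}\label{e.stage}
\log(p_t/p_s)\ge\beta(t-s)-\eps k_i\qquad\text{for }k_i\le s\le t\le k_{i+1}.
\end{equation}
The new letters are independent of $G_i$, of $c_i$, and of the vectors $e_{k_i}$. By Lemma~\ref{l.ld}, the conditional probability that \eqref{e.stage} fails is at most $Ce^{-\zeta k_i}$.

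On $G_{i+1}$, inequality \eqref{e.ind} extends to all $t\le k_{i+1}$ at the parameter $c_i$. So \eqref{e.D} applies with $k=k_{i+1}$ and gives $|D_{k_{i+1},k_{i+1}}(c_i)|\le Ce^{-\beta k_i}$. Hence this function has a unique zero $c_{i+1}$ within $Ce^{-\beta k_i}$ of $c_i$. Moving to $c_{i+1}$ changes $\log(p_t/p_s)$ by at most $Ce^{5\eps k_{i+1}-\beta k_i}\le e^{-\beta k_{i+1}/8}$. This completes the induction.

All points $c_i$ are within $Ce^{-\beta k_0}\le C|U|^2$ of $a_U$, so {\bf II} holds. Summing the conditional probabilities gives $\Prob(G)\ge\Prob(G_0)/2$ and {\bf I}. For {\bf III}, let $i\to\infty$ in \eqref{e.ind} and in the bound $|D_{s,t}(c_i)|\le Ce^{-\beta\min(s,t)}$, which follows from \eqref{e.D}.
\end{proof}

\subsection{Cancellation lemmas}

Put $P_s=T_{[-s,b]}$ and $Q_t=T_{[b,b+t]}$.

\begin{lemma}\label{l.PQ}
Let $\omega\in G$, let $k$ be large, and let $s,t\le k$ be large. For $|a-c|\le e^{-5\eps k}$ we have
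\begin{gather*}
\|P_s\|^{-2}\le Ce^{-\beta s},\qquad\dist\big(x^+(P_s),f_{W,a}(y_s^-)\big)\le Ce^{-\beta s},\\
\|Q_t\|^{-2}\le Ce^{-\beta t},\qquad\dist\big(x^-(Q_t),y_t^+\big)\le Ce^{-\beta t}.
\end{gather*}
On this interval, $\log\|P_s\|$ and $\log\|Q_t\|$ are Lipschitz in $a$ with constant $Ce^{5\eps k}$.
\end{lemma}

\begin{proof}
We have $\|Q_t\|\ge p_t$ and $|Q_t(e^\perp-q_te)|=1/p_t$. So the bounds for $Q_t$ follow from \eqref{e.svd} and \eqref{e.reg}. The triangular matrix in \eqref{e.qr} has norm at least $1$, and by \eqref{e.reg} its derivative is at most $Ce^{5\eps k}$. This gives the Lipschitz bound. Finally, $P_s^{-1}$ is the product of the first $s$ letters of the left sequence, multiplied on the right by $T_W^{-1}$. This last factor is bounded in $C^1$, so the same arguments apply.
\end{proof}

\begin{lemma}[Bounded return]\label{l.return}
For all large $m$ and all $\omega\in G$, there are $t\le\Lambda m$ and $a^*$ with $|a^*-c|\le e^{-\beta m/(2\Lambda)}$ such that $\|Q_t(a^*)P_m(a^*)\|\le3M/2$.
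\end{lemma}

\begin{proof}
Let $t$ be the first index with $\|Q_t(c)\|\ge\|P_m(c)\|$. The ratio of these norms lies in $[1,M]$. We have $C^{-1}e^{\beta m/2}\le\|P_m(c)\|\le M^{m+b}$, and similar bounds hold for $Q_t$. Hence $m/\Lambda\le t\le\Lambda m$ for large $m$.

Put $r=e^{-\beta m/(2\Lambda)}$ and $k=\lfloor\Lambda m\rfloor$. By the choice of $\eps$, we have $re^{5\eps k}\to0$ as $m\to\infty$. So \eqref{e.D} and Lemma~\ref{l.PQ} apply on $[c-r,c+r]$. On this interval, $x^+(P_m)-x^-(Q_t)$ has a continuous lift equal to $D_{m,t}+O(r^2)$. Also $D_{m,t}(c)=O(r^2)$ and $|D_{m,t}'|\ge1$. Thus the lift changes sign, and $x^+(P_m)=x^-(Q_t)$ at some point $a^*$. By the singular value decomposition, at this point
$$
\|Q_tP_m\|=\max\big(\|Q_t\|/\|P_m\|,\ \|P_m\|/\|Q_t\|\big).
$$
By Lemma~\ref{l.PQ}, both norms differ from their values at $c$ by a factor $1+o(1)$.
\end{proof}

Apply Lemma~\ref{l.return} to $\sigma^m\omega$. Then $Q_tP_m$ becomes $T_n$, where $n=m+b+t$. Recall that $\|T_n'\|\le nM^n$. We conclude that for a suitable $K$ and all large $j$ the following holds.
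\begin{itemize}
\item[($*$)] If $2^j\le m<2^{j+1}$ and $\sigma^m\omega\in G$, then $U\cap V_{2^j}$ contains a closed interval of length $\exp(-K2^j)$ whose center $a_m$ satisfies $|a_m-c(\sigma^m\omega)|\le\exp(-\beta2^j/(2\Lambda))$.
\end{itemize}

\subsection{Distribution of resonances}

\begin{lemma}[Separation]\label{l.sep}
There is $K_1\ge1$ such that, for all $g\ge2k_0$, the event
$$
B_g=G\cap\sigma^{-g}G\cap\{|c-c\circ\sigma^g|\le g^{-K_1}\}
$$
has probability at most $Cg^{-2}$.
\end{lemma}

\begin{proof}
On $G$, the angle between $x^+(P_n(c))$ and $x^-(Q_n(c))$ is $O(e^{-\beta n})$, by Lemma~\ref{l.PQ} and Proposition~\ref{p.res}. Since $\|P_n\|^{-2}$ and $\|Q_n\|^{-2}$ are also $O(e^{-\beta n})$, the singular value decomposition gives
\begin{equation}\label{e.dev}
\|Q_n(a)P_n(a)\|\le Ce^{-\beta n}\|Q_n(a)\|\,\|P_n(a)\|
\end{equation}
at $a=c$. If $n$ is large and $|a-c|\le M^{-5n}$, then each of the three matrices differs from its value at $c$ by at most $1/2$. So \eqref{e.dev} still holds, with a larger constant.

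For a fixed $a$, inequality \eqref{e.dev} is an event determined by the letters with indices in $(-n,b+n]$. For large $n$ it forces one of the three norms to deviate from the Lyapunov rate by more than $\beta/10$. Hence its probability is at most $Ce^{-\zeta n}$, uniformly in $a$.

Put $n=\lceil(2/\zeta)\log g\rceil$, and choose $i$ with $g/4<k_i\le g/2$. Since $U$ is small, $g$ is large, and $b+n\le g/2$. Let $a=c_i\circ\sigma^g$. This random variable and its domain $\sigma^{-g}G_i$ depend only on letters with indices greater than $g/2$. On $B_g$ we have
$$
|a-c|\le g^{-K_1}+Ce^{-\beta g/4}\le M^{-5n},
$$
if $K_1$ is large enough. So \eqref{e.dev} holds at $a$. Conditioning on the letters with indices greater than $g/2$ gives $\Prob(B_g)\le Ce^{-\zeta n}\le Cg^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.finite}]
By Lemma~\ref{l.sep} and Proposition~\ref{p.res}, there is an integer $g_0\le|U|^{-C}$ with
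\begin{equation}\label{e.g0}
\sum_{g\ge g_0}\Prob(B_g)\le\Prob(G)/2.
\end{equation}
Let $G^*=G\setminus\bigcup_{g\ge g_0}B_g$. Consider the multiples $m$ of $g_0$ in $[2^j,2^{j+1})$ for which $\sigma^m\omega\in G^*$. By the ergodic theorem for $\sigma^{g_0}$, their number is almost surely $(1+o(1))2^j\Prob(G^*)/g_0$. For a suitable $K$ and large $j$, this is at least $|U|^K2^j$. Let $\mathcal F_j$ consist of the corresponding intervals from ($*$).

For two such indices $m<m'$, the definition of $G^*$ gives $|c(\sigma^m\omega)-c(\sigma^{m'}\omega)|>(m'-m)^{-K_1}$. For large $j$ it follows that $|a_m-a_{m'}|\ge\frac12(m'-m)^{-K_1}$. Thus the indices of centers lying in an interval of length $t$ are at least $(2t)^{-1/K_1}$ apart. There are at most $1+2^j(2t)^{1/K_1}$ of them.

There are only countably many rational intervals $U$, and $V_{2^j}\subset V_N$ for large $j$. Increasing $K$ if necessary, we obtain abundance in $I_0$. The conclusion involves only the letters with positive indices, so it holds almost surely for the one-sided sequence.
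\end{proof}

\section{General gauges}\label{s.gauges}

In this section we assume (A1)--(A4) and prove Theorem~\ref{t.gauges}.

\subsection{Bounded density of states}

We keep the notation of Section~\ref{s.res}. Since $E$ is dense, we can take the closure of $I_0$ inside $\operatorname{int}I$. The first step is a Wegner-type bound. Identity \eqref{e.rot} in its proof is known; see \cite[Section 2]{H}, where a related formula of Duarte, Gorodetski and Kleptsyn is also cited.

\begin{lemma}\label{l.wegner}
For all $a\in U$ and all sufficiently small $t$,
$$
\Prob(G\cap\{|c-a|\le t\})\le2b\,\DOS([a-4t,a+4t]).
$$
\end{lemma}

\begin{proof}
Put $a_\pm=a\pm4t$. By the Oseledets theorem, the limits
$$
x=\lim_{s\to\infty}x^+(T_{[-s,0]}(a_+)),\qquad y=\lim_{s\to\infty}x^-(T_{[b,b+s]}(a_-))
$$
exist almost surely. The variables $x$, $W$, $y$ are independent. The law of $x$ is stationary for the letters at $a_+$. The law of $y$ is stationary for the inverse letters at $a_-$.

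Let $H$ be the distribution function of $y$, extended by $H(s+\pi)=H(s)+1$. Write $f_\pm=f_{W,a_\pm}$, using the lifts that define $\rho$. By stationarity of $y$, the expectation $\E[H(f_-(s))-H(s)]$ does not depend on $s$. Summing it along an orbit, and using that $H(s)-s/\pi$ is bounded, we see that it equals $b\rho(a_-)$. In the same way, stationarity of $x$ gives $\E[H(f_+(x))-H(x)]=b\rho(a_+)$. Therefore
\begin{equation}\label{e.rot}
b\,\DOS([a_-,a_+])=\E[H(f_+(x))-H(f_-(x))]\ge\Prob\big(y\in(f_-(x),f_+(x))\bmod\pi\big).
\end{equation}

Choose $i$ with $e^{-\beta k_i/2}\le t<e^{-\beta k_i/4}$. The event in the lemma is contained in $G'=G_i\cap\{|c_i-a|\le2t\}$. On $G'$ we have $2t\le|a_\pm-c_i|\le6t$, and \eqref{e.reg} holds on $[a_-,a_+]$ with $k=k_i$.

Conditionally on $G'$, with probability at least $1/2$, inequality \eqref{e.stage} holds at all the scales $k_i,k_{i+1},\dots$, for the left sequence at $a_+$ and for the right sequence at $a_-$. In that case $p_s^{-2}\le Ce^{-\beta s}$ for all $s$ in both sequences. By \eqref{e.q} and \eqref{e.svd}, the directions $x$ and $y$ are then within $Ce^{-\beta k_i}\le Ct^2$ of $y_{k_i}^-(a_+)$ and $y_{k_i}^+(a_-)$. So they are within $7C_2t$ of $y_{k_i}^-(c_i)$ and $y_{k_i}^+(c_i)$. Since $D_{k_i,k_i}(c_i)=0$, for suitable lifts we get
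$$
|f_{W,c_i}(x)-y|\le7(C_1+1)C_2t<2\Theta t.
$$
As $\partial_af_{W,a}\ge\Theta$, it follows that $f_-(x)<y<f_+(x)$. By \eqref{e.rot}, $\Prob(G')\le2b\,\DOS([a_-,a_+])$.
\end{proof}

\begin{lemma}\label{l.strong}
If $\rho$ is Lipschitz on $I$, then abundance in $I_0$ holds with $1+K2^jt$ in place of $1+K2^jt^{1/K}$.
\end{lemma}

\begin{proof}
Fix $U$, and let $\eta>0$ be a small constant independent of $U$. For large $j$, choose $i$ with $j^2\le k_i<2j^2$. Let $m$ range over the multiples of $g_0$ in $[2^j,2^{j+1})$. Consider the points $c_i(\sigma^m\omega)$ for those $m$ with $\sigma^m\omega\in G_i$. Split $\R$ into cells of length $\eta2^{-j}$, and let $\mathcal N$ be the number of cells that contain such a point. Then $\mathcal N$ is at least the number of points minus the number of pairs $m<m+g$ whose points share a cell.

Fix $m$. It gives a point with probability at least $\Prob(G)$. We bound the expected number of pairs starting at $m$, using Proposition~\ref{p.res} to pass between $(G_i,c_i)$ and $(G,c)$.
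\begin{itemize}
\item If $g\le2k_i+b$, sharing a cell implies $\sigma^m\omega\in B_g$, up to an event of probability $Ce^{-\zeta j^2}$. By \eqref{e.g0}, these pairs contribute at most $\Prob(G)/2+o(1)$.
\item If $g>2k_i+b$, the two points are independent. By Lemma~\ref{l.wegner}, they share a cell with probability at most $C\eta2^{-j}\Prob(G_i)$. For small $\eta$, these pairs contribute at most $\Prob(G)/4$.
\end{itemize}
Hence $\E\mathcal N\ge2^j\Prob(G)/(5g_0)$ for large $j$.

The variable $\mathcal N$ depends on $O(2^j)$ independent letters, and changing one of them changes $\mathcal N$ by $O(j^2)$. By the Efron--Stein inequality its variance is $O(j^42^j)$. So, by the Chebyshev inequality and the Borel--Cantelli lemma, almost surely $\mathcal N\ge2^j\Prob(G)/(10g_0)$ for all large $j$. Also, almost surely for large $j$, none of our indices $m$ has $\sigma^m\omega\in G_i\setminus G$.

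Keep one point from every third occupied cell, and let $\mathcal F_j$ consist of the corresponding intervals from ($*$). Their centers are at least $\eta2^{-j}$ apart. For a suitable $K$, their number is at least $|U|^K2^j$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{t.gauges}]
Let $h$ be a gauge from the given class. Divergence of the integral implies that $h(t)/t\to\infty$ as $t\to0$. It also implies that $h(n^{-K})\ge n^{-1/2}$ for infinitely many integers $n$.

Define $\nu_U$ by \eqref{e.nuU}, with $\kappa=1/h$, $V=V_N$, and the families from Lemma~\ref{l.strong}. Let $B$ be an interval of length $t\le1/2$.
\begin{itemize}
\item For levels with $l_j^2\le t$, at most $1+2K2^jt$ intervals of $\mathcal F_j$ meet $B$. Indeed, this is clear if $l_j\le t$, and at most one interval meets $B$ if $l_j>t$. The sum of $\gamma_j$ over these levels is at most $h(t)$.
\item For levels with $l_j^2>t$, at most one interval meets $B$. It contributes at most $\gamma_jt/l_j\le h(l_j^2)t/l_j\le l_jh(t)$, and $\sum l_j\le1$.
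\end{itemize}
Since $Z\ge2$, we obtain
\begin{equation}\label{e.frost}
\nu_U(B)\le2K|U|^{-K}t+h(t).
\end{equation}

Now let $\nu$ have density at most $F$ and compact support in $I_0$, and let $\eta>0$. Define $\nu'$ by \eqref{e.glue}, with a large $n$ such that $h(n^{-K})\ge n^{-1/2}$. We claim that
\begin{equation}\label{e.step}
\nu'(B)\le\nu(B)+\eta h(|B|)\qquad\text{for all intervals }B.
\end{equation}
Let $t=|B|$, and fix $\tau>0$ such that $3Ft\le\eta h(t)$ for $t\le\tau$. We always have $\nu'(B)\le\nu(B)+2F/n$. This proves \eqref{e.step} for $1/n\le t\le\tau$, and also for $t\ge\tau$ when $n$ is large. For $t\le1/n$, the interval $B$ meets at most two of the $Q_s$. Monotonicity of $h(t)$ and of $h(t)/t$ gives $\min(1,n^Kt)\le h(t)/h(n^{-K})$. So, by \eqref{e.frost},
$$
\nu'(B)\le\frac{CF}n\big(\min(1,n^Kt)+h(t)\big)\le CFn^{-1/2}h(t)\le\eta h(t).
$$

Start from the normalized Lebesgue measure $\nu_0$ on a compact subinterval of $I_0$. Iterate \eqref{e.step} as in Section~\ref{s.deduce}, with errors $2^{-N}\eta$. We obtain a probability measure on $S_b\cap I$ that gives mass at most $\nu_0(B)+\eta h(|B|)$ to every open interval $B$. For short intervals this is at most $2\eta h(|B|)$. Hence $\cH^h(S_b\cap I)\ge1/(2\eta)$, and $\eta$ is arbitrary.
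\end{proof}

\subsection{Singular density of states}

\begin{proof}[Proof of the second part of Theorem~\ref{t.gauges}]
We construct numbers $0=u_1<v_1=1<u_2<v_2<\cdots$, related by $u_{i+1}=v_i+\log(v_{i+1}/v_i)$. We set $h(t)=1$ for $t\ge1$, and
$$
h(e^{-u})=\begin{cases}1/v_i,&u_i\le u\le v_i,\\e^{v_i-u}/v_i,&v_i\le u\le u_{i+1}.\end{cases}
$$
Then $h$ is a gauge and $h(t)/t$ is non-increasing. With $s_i=e^{v_i}/v_i$, we have $h(t)\le s_it$ for $t\ge e^{-u_{i+1}}$.

Suppose that $v_i$ has been chosen. By singularity, there is a finite union of intervals $Y_i$ with $\Leb(Y_i)\le2^{-i}/s_i$ and $\DOS(I\setminus Y_i)\le2^{-i}$. The function $\varphi_m$ of Section~\ref{ss.wild} is increasing, and its variation on $I\setminus Y_i$, divided by $m$, tends almost surely to $\pi\DOS(I\setminus Y_i)$. So there is a non-random $m_i$ such that, with probability at least $1-2^{-i}$,
\begin{equation}\label{e.varY}
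\Var_{I\setminus Y_i}\varphi_m\le4\cdot2^{-i}m\qquad\text{for all }m\ge m_i.
\end{equation}
Choose $v_{i+1}$ so large that
\begin{itemize}
\item $v_{i+1}\ge2u_{i+1}$ and $v_{i+1}\ge2^im_i^2$;
\item the $e^{-u_{i+1}}$-neighborhood $Y_i'$ of $Y_i$ has measure at most $2^{1-i}/s_i$.
\end{itemize}
Each range $u_{i+1}\le u\le v_{i+1}$ then contributes at least $1/2$ to $\int h(t)\,dt/t$, so this integral diverges. The sum of $h$ over the lengths of the components of $Y_i'$ is at most $2^{1-i}$.

Almost surely, \eqref{e.varY} holds for all large $i$. By \eqref{e.cover}, it suffices to show that $\cH^h(\mathcal W_\eps\cap\operatorname{int}I)=0$ for each $\eps$. Constants may now depend on $\eps$. Consider a level $n=2^j$ whose cells have length $e^{-u}$, where $2v_i<u\le2v_{i+1}$. Note that $n$ and $u$ are comparable.

If $u\le u_{i+1}$, then $h(e^{-u})\le e^{-u/2}$. The wild cells of this level have total $h$-volume at most $Cne^{-u/2}$, which is summable over all levels.

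If $u>u_{i+1}$, then the cells that meet $Y_i$ are covered by $Y_i'$. By \eqref{e.varY} and Lemma~\ref{l.var}, at most $C(2^{-i}n+m_i^2/n)$ wild cells lie in $I\setminus Y_i$. Each has $h$-volume at most $1/v_{i+1}$. Summing over the dyadic $n\le Cv_{i+1}$ gives at most $C2^{-i}$.

We have obtained a family of intervals of finite total $h$-volume that covers every point of $\mathcal W_\eps\cap\operatorname{int}I$ infinitely many times. So this set has zero $\cH^h$-measure.
\end{proof}

\appendix

\section{A quantitative Johnson's Theorem}\label{s.app}

Johnson's Theorem, in the form given in \cite[Appendix A]{GK}, says that the rotation number of a monotone family is not locally constant where uniform hyperbolicity fails. We follow the outline of that proof, and add a Combes--Thomas type estimate to control the length of the words.

\begin{prop}\label{p.johnson}
Assume (A2)--(A4). There is $C$ such that, for all small $r$ and all $[a-2r,a+2r]\subset J$, the set $E$ contains an interval of length $\exp(-Cr^{-1}\log(1/r))$ centered at a point of $[a-r,a+r]$.
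\end{prop}

\begin{proof}
Let $n=\lceil C'r^{-1}\log(1/r)\rceil$, where $C'$ is a large constant.

{\it Step 1: a bounded orbit.} There are a word $w$ of length $2n$ and a non-zero orbit $v_{-n},\dots,v_n$ along it, at the parameter $a$, such that $|v_{\pm n}|\le2|v_0|$. Suppose not. Along any word of length $sn$, take an orbit with $|v_n|\ge|v_0|$. By induction, $|v_{(i+1)n}|>2|v_{in}|$ for $1\le i<s$. So the product has norm at least $2^{s-1}$. Applying this to the powers of an arbitrary word $u$, we see that $T_u(a)$ has spectral radius at least $2^{|u|/n}$. This contradicts (A3).

{\it Step 2: a full turn on each side.} Let $x_k$ be the lifted direction of $v_k$, and let $x_k^\pm$ be the orbits of $x_0$ at the parameters $a\pm r$. We claim that $x_n^+-x_n^-\ge\pi$.

Suppose not. Put $d_k^\pm=\pm(x_k^\pm-x_k)$. For $1\le k\le n$ we then have $d_k^\pm\ge\delta r$ and $d_k^++d_k^-<\pi$. Hence
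$$
H_k=\cot d_k^++\cot d_k^->0,\qquad H_1\le2/(\delta r).
$$
By \eqref{e.qr}, applying the next letter at the parameter $a$ to the three points $x_k^-,x_k,x_k^+$ multiplies this sum of cotangents by $|v_{k+1}|^2/|v_k|^2$. Passing to the parameters $a\pm r$ then increases both $d^+$ and $d^-$ by at least $\delta r$. When both grow at unit speed, the sum $H$ has derivative
$$
-(2+\cot^2d^++\cot^2d^-)\le-\max(2,2H).
$$
Use the bound $-2H$ in all steps but the last, and the bound $-2$ in the last step. We get
$$
2\delta r\le e^{-2\delta r(n-2)}\frac{|v_n|^2}{|v_1|^2}H_1\le\frac{8M^2}{\delta r}e^{-2\delta r(n-2)}.
$$
This is false if $C'$ is large, and the claim follows.

The inverse letters turn in the negative direction with speed at least $\delta/M^2$. So the same argument gives $x_{-n}^--x_{-n}^+\ge\pi$.

{\it Step 3: an elliptic interval.} Put $f_\pm=f_{w,a\pm r}$ and $y=x_{-n}^+$. Then $f_+(y)=x_n^+$ and $f_-(y)\le x_n^--\pi$, so $f_+(y)-f_-(y)\ge2\pi$. By monotonicity and periodicity of the lifts, $f_+>f_-+\pi$ everywhere. Thus the translation number of $f_{w,a'}$ grows by at least $\pi$ as $a'$ runs over $[a-r,a+r]$. At some point it equals $\pi/2$ modulo $\pi$, and there $\tr T_w=0$. Since $|\frac d{da}\tr T_w|\le4nM^{2n}$, the word $w$ is elliptic on an interval of length $e^{-Cn}$ centered at that point.

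It remains to check that the trace has non-zero derivative on this interval. Write $T_w'=XT_w$. By (A4), the quadratic form $\det(v,Xv)$ is positive definite. Conjugate $T_w$ within $SL(2,\R)$ to a rotation $R_\vartheta$, where $\sin\vartheta\ne0$. The form stays positive definite, so $X_{21}>0>X_{12}$. As $\tr X=0$, we get $\tr(XR_\vartheta)=(X_{12}-X_{21})\sin\vartheta\ne0$.
\end{proof}

\end{document}
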